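\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Uh}{\widehat U}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ff}{\mathbf f}
\newcommand{\B}{\mathbf B}
\newcommand{\BB}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\Ai}{\mathbf A}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathsf W}
\newcommand{\ade}{\mathsf e}
\newcommand{\adf}{\mathsf f}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\half}{\frac12}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
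\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hc}{\operatorname{hc}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Casimir elements of a quantum group lie in its double canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Berenstein--Greenstein conjecture that the Casimir elements of a semisimple quantum group belong to its double canonical basis, and we show that part of this basis spans the ad-locally finite subalgebra.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Lusztig and Kashiwara attached canonical bases to each half of a quantum group $U_q(\g)$, to its simple modules, and to its idempotented form $\Ud$ \cite{Ka,Lu}. The last of these underlies the categorification of quantum groups \cite{KL,We}. It does not contain the center, since a nonzero central element is an infinite sum of elements of $\Ud$. Berenstein and Greenstein \cite{BG} constructed a basis of $U_q(\g)$ itself, the \emph{double canonical basis} $\BB$, which contains the dual canonical bases of both halves. In simply laced types Lu and Pan \cite{LP} identified $\BB$ with the basis that Qin \cite{Qin} obtained from perverse sheaves on cyclic quiver varieties.

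For semisimple $\g$ the center is spanned by the Casimir elements $C_\la$. These are quantum traces over the simple modules $V(\la)$, and they multiply as the characters do. Berenstein and Greenstein conjectured that, with the right sign, every $C_\la$ belongs to $\BB$. They proved this for $\mathfrak{sl}_2$ and checked examples in other types. For $\mathfrak{sl}_2$ they also showed that $\BB$ is compatible with the Joseph--Letzter filtration of the ad-locally finite subalgebra. As far as we know, both statements have remained open for general $\g$. The difficulty is that $\BB$ is produced by two successive Kazhdan--Lusztig recursions, with opposite conditions on the powers of $q$. Here we prove both statements in all finite types.

For $\mathfrak{sl}_2$ these recursions resemble the Casimir complex of Beliakova, Khovanov and Lauda \cite{BKL}. It has three pieces: the Koszul square of the two dots on $\mathcal{FE}\mathbf 1_n$, a copy of $\mathbf 1_n$ attached by a cup, and a copy of $\mathbf 1_n$ attached by a cap. After the generators are rescaled by $\pm(q-q^{-1})$, its Euler characteristic is
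\[
C=FE-qK_+-q^{-1}K_-,\qquad K_\pm=q^{\pm n},
\]
with one term for each piece. The two recursions of \cite{BG} attach the same two terms one after the other: the first produces $FE-qK_+$ and the second produces $C$.

Cups and caps can also be treated as part of the expansion. If the contribution $q^{n+1}/(1-q^2)$ of the dotted cups is removed from $\mathcal{FE}\mathbf 1_n$ before the Koszul square is formed, what remains is
\[
\W=FE+(q^{-1}-q)K_+=EF+(q^{-1}-q)K_-.
\]
Like the Casimir complex up to homotopy, this element prefers neither of the two orders. Moreover
\[
C=\W-q^{-1}K_+-q^{-1}K_-,
\]
so both corrections now carry a negative power of $q$.

We define such elements for any $\g$. Removing all cups from a product of $x\in U^+$ and $y\in U^-$ gives a \emph{Wick product} $\W(x,y)$. In terms of Wick products the two recursions merge into one, and moving a generator past $\W(x,y)$ creates only a cup term and a cap term. This lets us write $C_\la$ in closed form. Let $\B$ be Lusztig's canonical basis, let $b\mapsto b^*$ denote the passage to the dual basis, and for a weight $\mu$ of $V(\la)$ put
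\begin{equation}\label{eq_a}
a(\mu)=\tfrac12\big((\la,\la)-(\mu,\mu)\big)\in\Z .
\end{equation}
The remaining notation in the following theorem is defined in Sections~\ref{sec_double}--\ref{sec_cas}.

\begin{thm}\label{thm_main}
Let $\g$ be a semisimple Lie algebra.
\begin{enumerate}[a)]
\item For every dominant weight $\la$,
\begin{equation}\label{eq_main}
C_\la=\sum_{\mu\le\nu}(-1)^{\hgt\delta}q^{-a(\mu)-a(\nu)-(\rho,\delta)}
\sum_{b,b'}\tr\big(b^+b'^-\,|\,V(\la)_\nu\big)\,K_+^{-\nu}K_-^{\mu}\,\W(b^*,b'^*).
\end{equation}
Here $\mu,\nu$ run over the weights of $V(\la)$, the elements $b,b'\in\B$ have weight $\nu-\mu$, and $\delta=(\la-\nu)+(\mu-w_0\la)$.
\item Every $C_\la$ belongs to $\BB$.
\item For every finite saturated set $\pi$ of dominant weights, the sum $\J_\pi$ of the Joseph--Letzter components $\J_\la$, $\la\in\pi$, is spanned by a subset of $\BB$.
\item The dual of the adjoint representation on $\J_\pi$, with the basis dual to this subset, is a based module in the sense of Lusztig.
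\end{enumerate}
\end{thm}

In particular the center and the ad-locally finite subalgebra of $U_q(\g)$ are both spanned by parts of $\BB$. The structure constants of the central part are the tensor product multiplicities of $\g$.

Part a) rests on the commutation formulas of Section~\ref{subsec_comm}. Part b) follows in Section~\ref{subsec_proof} from a) and a degree bound, Proposition~\ref{prop_bound}. Parts c) and d) are proved in Section~\ref{sec_finite}.

Several ingredients have predecessors. Inside $\Ud$, elements like our Wick products occur as classes of standard modules \cite{We} and in Wang's PBW bases \cite{Wa}. The function \eqref{eq_a} is Lusztig's $a$-function for $\Ud$ \cite{Lu2}, and Proposition~\ref{prop_bound} is in the spirit of that paper. The map $\Psi$ of Section~\ref{subsec_comm} is a variant of the known identification of matrix coefficients with ad-finite elements \cite{Ca,Jo}. Baumann \cite{Ba} used canonical bases to study the conjugating representation, which is the classical limit of the representation in d). The 2-category of \cite{BKL} is not used in the proofs, and we do not construct a complex lifting \eqref{eq_main}.

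\section{Casimir elements and the double form of quantum $\g$}\label{sec_double}

\subsection{The algebras $\Uh$ and $\HH$}

Let $\al_i$ be the simple roots of $\g$, let $Q\subset P$ be the root and weight lattices, and let $Q^+$ be the positive cone. Fix an invariant form with $(\al_i,\al_i)\in2\Z_{>0}$. We write $\hgt$ for the height on $Q$, $\rho$ for the half sum of the positive roots, and $w_0$ for the longest element of the Weyl group. Put
\[
q_i=q^{(\al_i,\al_i)/2},\qquad c_i=q_i^{-1}-q_i,\qquad \A=\Z[q,q^{-1}].
\]
Let $\Ai\subset\Q(q)$ be the ring of functions regular at $q=\infty$. The ground field is $\Q(q^{1/2})$.

The algebra $\Uh$ is generated by $E_i$ of weight $\al_i$, by $F_i$ of weight $-\al_i$, and by commuting elements $K_\pm^\mu$ ($\mu\in P$) of weight zero, with $K_\pm^0=1$ and $K_\pm^\mu K_\pm^{\mu'}=K_\pm^{\mu+\mu'}$. The relations are the quantum Serre relations and
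\begin{equation}\label{eq_rel}
K_\pm^\mu z=q^{\pm(\mu,\wt z)}zK_\pm^\mu,\qquad [E_i,F_j]=\delta_{ij}c_i(K_{+i}-K_{-i}),
\end{equation}
where $K_{\pm i}=K_\pm^{\al_i}$. Setting the central elements $K_+^\mu K_-^\mu$ equal to $1$ gives the simply connected form of $U_q(\g)$.

The \emph{Heisenberg algebra} $\HH$ has the same presentation, except that $[E_i,F_j]=\delta_{ij}c_iK_{+i}$. Both algebras have a triangular decomposition, so there is a linear isomorphism
\[
\iota\colon\HH\to\Uh
\]
that is the identity on monomials written in the order $K$'s, $F$'s, $E$'s. It commutes with multiplication by the $K$'s on either side, and with right multiplication by $E_i$.

Two antiautomorphisms are defined on both algebras.
\begin{itemize}
\item The bar involution inverts $q^{1/2}$ and fixes all generators.
\item The linear map $t$ exchanges $E_i$ and $F_i$ and fixes the $K$'s. It commutes with $\iota$.
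\end{itemize}
For $K=K_+^\kappa K_-^\mu$ and a weight vector $z$ put $K\diamond z=q^{-\half(\kappa-\mu,\wt z)}Kz$. This is an action of the group of $K$'s. It commutes with bar, $t$ and $\iota$, and it satisfies
\begin{equation}\label{eq_move}
x(K\diamond z)=q^{-\half(\kappa-\mu,\wt x)}K\diamond(xz),\qquad
(K\diamond z)x=q^{\half(\kappa-\mu,\wt x)}K\diamond(zx).
\end{equation}

\subsection{The adjoint action and the center}

For $Z\in\Uh$ of weight $\xi$ set
\begin{equation}\label{eq_ad}
\ade_iZ=c_i^{-1}K_{+i}^{-1}\diamond[E_i,Z],\qquad
\adf_iZ=c_i^{-1}\big(q^{-\half(\al_i,\xi)}ZF_i-q^{\half(\al_i,\xi)}F_iZ\big).
\end{equation}
Up to nonzero scalars these are $[E_i,Z]K_{+i}^{-1}$ and $F_iZ-K_{-i}ZK_{-i}^{-1}F_i$, the usual adjoint action. We have normalized them so that they commute with bar.

For dominant $\la$ let $\J_\la$ be the smallest subspace that contains $K_+^{-w_0\la}K_-^{w_0\la}$ and is stable under all $\ade_i$ and $\adf_i$. It is stable under bar. A set $\pi$ of dominant weights is \emph{saturated} if it contains all dominant weights below each of its elements, and $\J_\pi=\sum_{\la\in\pi}\J_\la$.

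We recall the following facts from \cite{JL,Ca} and \cite[\S7.1]{Jo}; see \cite{BG} for the algebra $\Uh$. The images of the $\J_\la$ in $U_q(\g)$ form a direct sum, which is the ad-locally finite subalgebra. The central elements of $\J_\la$ form a line, spanned by a quantum trace. This line contains an element $C_\la$ with
\begin{equation}\label{eq_hc}
\hc(C_\la)=(-1)^{\hgt(\la-w_0\la)}\sum_\mu\dim V(\la)_\mu\;q^{-2(\rho,\mu)}K_+^{-\mu}K_-^{\mu}.
\end{equation}
Here $\hc$ is the Harish-Chandra projection, which kills every ordered monomial that contains an $E$ or an $F$. We call $C_\la$ the \emph{Casimir element}; the sign is the one proposed in \cite{BG}. The images of the $C_\la$ form a basis of the center of $U_q(\g)$.

Other conventions replace $\la$ by $-w_0\la$, or multiply $\J_\la$ and $C_\la$ by some $K_+^\mu K_-^\mu$. The basis $\BB$ is stable under multiplication by these central elements, so it descends to $U_q(\g)$ and the choice does not matter.

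\section{Brief review of canonical bases}\label{sec_review}

\subsection{The algebra $\ff$}

Let $\ff$ be Lusztig's algebra, with generators $\theta_i$ and grading $|\theta_i|=\al_i$. Let $\sigma$ be the antiautomorphism fixing the $\theta_i$. The canonical basis $\B$ of $\ff$ is stable under $\sigma$ \cite{Ka2}. We write $x^E$ and $x^F$ for the images of $x\in\ff$ under $\theta_i\mapsto E_i$ and $\theta_i\mapsto F_i$.

For a monomial $x$ define
\[
\partial_ix=\sum_{x=x_1\theta_ix_2}q^{\half(\al_i,|x_1|-|x_2|)}x_1x_2,\qquad
\partial'_ix=\sum_{x=x_1\theta_ix_2}q^{-\half(\al_i,|x_1|-|x_2|)}x_1x_2 .
\]
These are rescalings of Lusztig's skew derivations, so they are well defined on $\ff$. Expanding the commutator and using \eqref{eq_move} gives
\begin{equation}\label{eq_EF}
[E_i,y^F]=c_i\big(K_{+i}\diamond(\partial_iy)^F-K_{-i}\diamond(\partial'_iy)^F\big)\quad\text{in }\Uh .
\end{equation}
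In $\HH$ the same formula holds without the last term.

There is a symmetric form on $\ff$ with $\langle1,1\rangle=1$ and
\begin{equation}\label{eq_form}
\langle u\theta_i,x\rangle=\langle u,\partial_ix\rangle,\qquad
\langle\theta_iu,x\rangle=\langle u,\partial'_ix\rangle .
\end{equation}
Up to a factor depending only on the weight it is Lusztig's form $(\sigma u,x)$. Hence it is nondegenerate and $\sigma$-invariant. Let $\{b^*\}$ be the basis dual to $\B$. The elements $(b^*)^E$ and $(b^*)^F$ are bar-invariant. They form the dual canonical bases of the two halves of $\Uh$.

\subsection{Simple modules}

Let $\mathbf U$ be the quantum group in the conventions of \cite{Lu}, with generators $e_i,f_i,k_i$ and
\[
[e_i,f_i]=\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}},\qquad
\Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i .
\]
Its idempotented form $\Ud$ has idempotents $1_\mu$ and an integral form ${}_\A\Ud$. The images of $u\in\ff$ under $\theta_i\mapsto e_i$ and $\theta_i\mapsto f_i$ are $u^+$ and $u^-$. The elements $u^+1_\mu v^-$ span $\Ud$. Let $t$ also denote the antiautomorphism of $\Ud$ that exchanges $e_i$ and $f_i$ and fixes $1_\mu$. If $|u|=\nu+\al_i-\mu$, the computation that gave \eqref{eq_EF} gives
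\begin{equation}\label{eq_ef}
c_if_iu^+1_\mu=c_iu^+f_i1_\mu+q^{\half(\al_i,\mu+\nu)}(\partial'_iu)^+1_\mu-q^{-\half(\al_i,\mu+\nu)}(\partial_iu)^+1_\mu .
\end{equation}

Let $V=V(\la)$ have highest weight vector $v_\la$. Let $\{\,,\}$ be the symmetric form on $V$ with $\{v_\la,v_\la\}=1$ and $\{zx,y\}=\{x,t(z)y\}$. We write ${}^\omega V$ for the twist of $V$ by the automorphism that exchanges $e_i$ and $f_i$. We use the following known facts.

\begin{enumerate}[(V1)]
\item The nonzero vectors $b^-v_\la$, $b\in\B$, are distinct and form the canonical basis of $V$. This basis contains a lowest weight vector $v_-$. It also consists of the distinct vectors $x_b=b^+v_-$, where $b$ runs over $\B(\la)=\{b\in\B: b^+v_-\neq0\}$ \cite[14.4.11, 21.1.2]{Lu}.
\item If $x_b$ and $x_{b'}$ have weight $\mu$, then $\{x_b,x_{b'}\}\in q^{a(\mu)}(\delta_{bb'}+q^{-1}\Z[q^{-1}])$. Also $\{v_-,v_-\}=1$. Indeed, $q^{-a(\mu)}\{\,,\}$ is Lusztig's form on $V_\mu$ \cite[19.3.3]{Lu}.
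\item For finite saturated $\pi$, the elements $b^+1_{w_0\la}\sigma(b')^-$ with $\la\in\pi$ and $b,b'\in\B(\la)$ give an $\A$-basis of the image of ${}_\A\Ud$ in $\prod_{\la\in\pi}\operatorname{End}V(\la)$. See \cite{Lu2,DG} for the equivalent statement with highest weights.
\end{enumerate}

Let $L$ be the $\Ai$-span of the $x_b$, which is the crystal lattice of $V$ at $q=\infty$. Let $\{y_b\}$ be the basis dual to $\{x_b\}$ for $\{\,,\}$. By (V2),
\begin{equation}\label{eq_dual}
\{L_\mu,L_\mu\}\subset q^{a(\mu)}\Ai,\qquad y_b\in q^{-a(\mu)}L\ \text{ if $x_b$ has weight $\mu$}.
\end{equation}

\begin{prop}\label{prop_bound}
For all $b\in\B$ we have $b^+L_\mu\subset q^{a(\mu)}L$ and $b^-L_\mu\subset q^{a(\mu)}L$.
\end{prop}

\begin{proof}
Let $0\ne v\in L_\mu$. Choose sufficiently dominant $\la_1,\la_2$ with $\la_2-\la_1=\mu$. Let $N={}^\omega V(\la_1)\otimes V(\la_2)$, let $\xi$ be the lowest weight vector of the first factor, and let $\eta$ be the highest weight vector of the second. By \cite[23.3]{Lu} there is a module map $T\colon N\to V$ with $T(\xi\otimes\eta)=v$.

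The tensor product $L(N)$ of the two crystal lattices is a crystal lattice. Every highest weight element of its crystal is represented by a vector $b^+\xi\otimes\eta$ with $b\in\B$ \cite[20.2]{Lu}. For every $b\in\B$ the vectors
\[
b^+(\xi\otimes\eta)=b^+\xi\otimes\eta,\qquad b^-(\xi\otimes\eta)=\xi\otimes b^-\eta
\]
lie in $L(N)$. It therefore suffices to show that the least $m$ with $T(L(N))\subset q^mL$ is at most $a(\mu)$.

The map $q^{-m}T$ induces a nonzero map $L(N)/q^{-1}L(N)\to L/q^{-1}L$ that commutes with the Kashiwara operators. This map is nonzero on some highest weight element $b^+\xi\otimes\eta$. The image is killed by all raising operators, so it has weight $\la$. Thus $b^+v$ is a multiple of $v_\la$, and the coefficient does not lie in $q^{m-1}\Ai$. By \eqref{eq_dual} this coefficient is
\[
\{v_\la,b^+v\}=\{\sigma(b)^-v_\la,v\}\in q^{a(\mu)}\Ai .
\]
Hence $m\le a(\mu)$.
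\end{proof}

\begin{cor}\label{cor_bound}
For $b,b'\in\B$ and $b_1,b_2\in\B(\la)$,
\[
\{y_{b_1},\,b^+1_\mu b'^-y_{b_2}\}\in q^{a(\mu)}\Ai,\qquad
\tr(b^+1_\mu b'^-\,|\,V_\nu)\in q^{a(\mu)+a(\nu)}\Z[q^{-1}].
\]
\end{cor}

\begin{proof}
The first expression equals $\{1_\mu\sigma(b)^-y_{b_1},1_\mu b'^-y_{b_2}\}$. Both arguments lie in $L_\mu$ by \eqref{eq_dual} and Proposition~\ref{prop_bound}, which gives the first claim. The trace is the sum of the $\{y_{b_1},b^+1_\mu b'^-x_{b_1}\}$ over the $x_{b_1}$ of weight $\nu$. In the same way these lie in $q^{a(\mu)+a(\nu)}\Ai$. Finally, the trace lies in $\A$, and $\A\cap\Ai=\Z[q^{-1}]$.
\end{proof}

\subsection{The double canonical basis}

The two main theorems of \cite{BG} say the following for semisimple $\g$. For $b,b'\in\B$ there is a unique bar-invariant element $b'\circ b$ of $\HH$ such that
\begin{equation}\label{eq_circ}
b'\circ b\in(b'^*)^F(b^*)^E+\sum q\Z[q]\,K_+^\kappa\diamond(b_1'^*)^F(b_1^*)^E .
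\end{equation}
The sum is over $\kappa\in Q^+\setminus\{0\}$ and $b_1,b_1'\in\B$ with $|b|-|b_1|=|b'|-|b_1'|=\kappa$. There is then a unique bar-invariant element $b'\bullet b$ of $\Uh$ such that
\begin{equation}\label{eq_bullet}
b'\bullet b\in\iota(b'\circ b)+\sum q^{-1}\Z[q^{-1}]\,K_+^\kappa K_-^\mu\diamond\iota(b_1'\circ b_1).
\end{equation}
This sum is over $\kappa,\mu\in Q^+$ with $\mu\neq0$ and $|b|-|b_1|=|b'|-|b_1'|=\kappa+\mu$. The scalar multipliers that \cite{BG} need for Kac--Moody algebras are equal to $1$ here.

\begin{defn}
The \emph{double canonical basis} of $\Uh$ is
\[
\BB=\{K_+^\kappa K_-^\mu\diamond(b'\bullet b):\ \kappa,\mu\in P,\ b,b'\in\B\}.
\]
\end{defn}

\section{The Casimir element in Wick order}\label{sec_cas}

\subsection{Wick products, cups and caps}

\begin{defn}
The \emph{Wick product} of $x,y\in\ff$ is $\W(x,y)=\iota(x^Ey^F)$, where the product is taken in $\HH$. The \emph{standard elements} are
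\[
M(\kappa,\mu;b,b')=K_+^\kappa K_-^\mu\diamond\W(b^*,b'^*),\qquad\kappa,\mu\in P,\quad b,b'\in\B .
\]
The \emph{length} of this element is $\hgt|b|$.
\end{defn}

The standard elements form a basis of $\Uh$. Let $\LL$ be their span over $\Z[q^{-1}]$. For $M=M(\kappa,\mu;b,b')$ put $G(M)=K_+^\kappa K_-^\mu\diamond(b'\bullet b)$.

\begin{prop}\label{prop_crit}
The element $G(M)$ is the only bar-invariant element of $M+q^{-1}\LL$. The difference $\overline M-M$ is an $\A$-linear combination of shorter standard elements.
\end{prop}

\begin{proof}
Apply the bar involution of $\HH$ to \eqref{eq_circ}. It reverses products, so
\[
b'\circ b\in(b^*)^E(b'^*)^F+\sum q^{-1}\Z[q^{-1}]\,K_+^\kappa\diamond(b_1^*)^E(b_1'^*)^F .
\]
Apply $\iota$ and substitute into \eqref{eq_bullet}. We find that $G(M)-M$ is a combination of shorter standard elements with coefficients in $q^{-1}\Z[q^{-1}]$. This unitriangularity gives the second claim and shows that $\BB$ is a $\Z[q^{-1}]$-basis of $\LL$. A bar-invariant element of $q^{-1}\LL$ then has bar-invariant coordinates in $q^{-1}\Z[q^{-1}]$, so it is zero.
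\end{proof}

The next proposition describes the product of a generator with a Wick product. The new strand either joins $x$, or is closed off against one strand of $y$.

\begin{prop}\label{prop_cup}
For homogeneous $x,y\in\ff$,
\begin{align}
E_i\,\W(x,y)&=\W(\theta_ix,y)-c_iq^{-\half(\al_i,|x|)}K_{-i}\diamond\W(x,\partial'_iy),\label{eq_left}\\
\W(x,y)\,E_i&=\W(x\theta_i,y)-c_iq^{-\half(\al_i,|x|)}K_{+i}\diamond\W(x,\partial_iy).\label{eq_right}
\end{align}
\end{prop}

\begin{proof}
In $\HH$ we have $x^Ey^FE_i=x^EE_iy^F-c_ix^E\big(K_{+i}\diamond(\partial_iy)^F\big)$. Now \eqref{eq_move} and $\iota(h)E_i=\iota(hE_i)$ give \eqref{eq_right}.

For \eqref{eq_left}, let $\gamma$ be the automorphism of $\HH$ with
\[
\gamma(F_j)=F_j,\qquad\gamma(E_j)=q^{-(\al_i,\al_j)}E_j,\qquad\gamma(K_\pm^\mu)=q^{\mp(\al_i,\mu)}K_\pm^\mu .
\]
Then $E_iK=\gamma(K)E_i$ and $KF_i=F_i\gamma(K)$ for every $K=K_+^\kappa K_-^\mu$. There is a linear map $D\colon\HH\to\HH$ with
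\[
D(hh')=D(h)h'+\gamma(h)D(h'),\qquad D(F_j)=\delta_{ij}K_{-i},\qquad D(E_j)=D(K)=0 .
\]
To see this we check the relations. The rule gives $D(y^F)=K_{-i}\diamond(\partial'_iy)^F$ on monomials, so it respects the Serre relations. It sends both sides of $KF_i=F_i\gamma(K)$ to $\gamma(K)K_{-i}$. It sends $[E_j,F_i]$ to $\gamma(E_j)K_{-i}-K_{-i}E_j=0$. On the remaining relations every term is sent to zero.

For $h=Ky^Fx^E$, formula \eqref{eq_EF} shows that
\[
E_i\,\iota(h)=\iota(E_ih)-c_i\,\iota(Dh).
\]
By linearity this holds for all $h\in\HH$. Take $h=x^Ey^F$. By \eqref{eq_move},
\[
D(x^Ey^F)=q^{-(\al_i,|x|)}x^E\big(K_{-i}\diamond(\partial'_iy)^F\big)=q^{-\half(\al_i,|x|)}K_{-i}\diamond\big(x^E(\partial'_iy)^F\big),
\]
and \eqref{eq_left} follows.
\end{proof}

For $Z\in\Uh$ let $Z(\kappa,\mu;b,b')$ be the coefficient of $M(\kappa,\mu;b,b')$ in $Z$, and extend it bilinearly to $(u,v)\in\ff\times\ff$. For $Z=K_+^\kappa K_-^\mu\diamond\W(x,y)$ we have $Z(\kappa,\mu;u,v)=\langle u,x\rangle\langle v,y\rangle$. Using \eqref{eq_move} and \eqref{eq_form}, Proposition~\ref{prop_cup} becomes
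\begin{align}
(E_iZ)(\kappa,\mu;u,v)&=q^{\half(\al_i,\mu-\kappa)}\Big[Z(\kappa,\mu;\partial'_iu,v)\notag\\
&\hspace{6em}-c_iq^{-\half(\al_i,\al_i+|u|)}Z(\kappa,\mu-\al_i;u,\theta_iv)\Big],\label{eq_L}\\
(ZE_i)(\kappa,\mu;u,v)&=q^{\half(\al_i,\kappa-\mu)}\Big[Z(\kappa,\mu;\partial_iu,v)\notag\\
&\hspace{6em}-c_iq^{-\half(\al_i,\al_i+|u|)}Z(\kappa-\al_i,\mu;u,v\theta_i)\Big].\label{eq_R}
\end{align}

\subsection{Commutation with the generators}\label{subsec_comm}

Let $O_\la$ be the space of matrix coefficients of $V(\la)$, regarded as functionals on $\Ud$, and let $O=\bigoplus_\la O_\la$. We say that $\phi\in O$ has \emph{type} $(\nu,\nu')$ if $\phi(z)=\phi(1_\nu z1_{\nu'})$ for all $z$. Every element of $O$ is a finite sum of such functionals.

Choose a function $g\colon P\to\{\pm q^n:n\in\Z\}$ with
\begin{equation}\label{eq_g}
g(\mu+\al_i)=-q^{(\al_i,\mu)}g(\mu).
\end{equation}
On each coset of $Q$ such a function exists and is unique up to a constant. It is given by
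\begin{equation}\label{eq_gratio}
g(\mu)/g(w_0\la)=(-1)^{\hgt(\mu-w_0\la)}q^{-a(\mu)-(\rho,\mu-w_0\la)} .
\end{equation}

\begin{defn}
Let $\Psi\colon O\to\Uh$ be the linear map given on $\phi$ of type $(\nu,\nu')$ by
\[
\Psi(\phi)=\sum_{\mu\in P}\ \sum_{b,b'\in\B}g(\mu)\,\phi(b^+1_\mu b'^-)\,M(-\nu,\mu;b,b').
\]
\end{defn}

The sum is finite, and $\Psi(\phi)$ has weight $\nu-\nu'$. Different types involve different standard elements, and the $b^+1_\mu b'^-$ span $\Ud$. Hence $\Psi$ is injective.

\begin{prop}\label{prop_comm}
If $\phi$ has type $(\nu,\nu')$, then
\begin{align}
\ade_i\Psi(\phi)&=\Psi\big(\phi(f_i\,\cdot)+q^{-(\al_i,\nu)}\phi(\cdot\,f_i)\big),\label{eq_ePsi}\\
\adf_i\Psi(\phi)&=\Psi\big(\phi(\cdot\,e_i)+q^{-(\al_i,\nu')}\phi(e_i\,\cdot)\big).\label{eq_fPsi}
\end{align}
\end{prop}

\begin{proof}
Let $Z=\Psi(\phi)$, so that $Z(-\nu,\mu;u,v)=g(\mu)\phi(u^+1_\mu v^-)$. By \eqref{eq_L} and \eqref{eq_R}, the coefficients of $[E_i,Z]$ vanish unless $\kappa=-\nu$ or $\kappa=\al_i-\nu$.

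Take $\kappa=-\nu$. We may assume $|u|=\nu+\al_i-\mu$, since otherwise every term is zero. The second term of \eqref{eq_L} is
\[
-c_iq^{(\al_i,\mu-\al_i)}g(\mu-\al_i)\,\phi(u^+f_i1_\mu v^-)=c_i\,g(\mu)\,\phi(u^+f_i1_\mu v^-)
\]
by \eqref{eq_g}. The second term of \eqref{eq_R} is zero. Therefore $[E_i,Z](-\nu,\mu;u,v)$ equals
\[
g(\mu)\,\phi\Big(\big(c_iu^+f_i+q^{\half(\al_i,\mu+\nu)}(\partial'_iu)^+-q^{-\half(\al_i,\mu+\nu)}(\partial_iu)^+\big)1_\mu v^-\Big).
\]
By \eqref{eq_ef} this is $c_i\,g(\mu)\,\phi(f_iu^+1_\mu v^-)$.

Take $\kappa=\al_i-\nu$. Only the second term of \eqref{eq_R} contributes, and only when $|u|=\nu-\mu$. It gives
\[
[E_i,Z](\al_i-\nu,\mu;u,v)=c_iq^{-(\al_i,\nu)}g(\mu)\,\phi(u^+1_\mu v^-f_i).
\]
The functional $\phi(f_i\,\cdot)$ has type $(\nu+\al_i,\nu')$ and $\phi(\cdot\,f_i)$ has type $(\nu,\nu'-\al_i)$. Applying $c_i^{-1}K_{+i}^{-1}\diamond$ to $[E_i,Z]$ now gives \eqref{eq_ePsi}.

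We deduce \eqref{eq_fPsi} by symmetry. We have
\[
t\,\W(x,y)=\W(\sigma y,\sigma x),\qquad t(u^+1_\mu v^-)=\sigma(v)^+1_\mu\sigma(u)^- .
\]
Hence $t\,\Psi(\phi\circ t)=K_+^{\xi}\diamond\Psi(\phi)$, where $\xi=\nu-\nu'$. Write \eqref{eq_ePsi} for the functional $\phi\circ t$, which has type $(\nu',\nu)$, and apply $t$. The result is
\[
[K_+^\xi\diamond Z,F_i]=c_i\,K_+^\xi\diamond\Psi\big(\phi(\cdot\,e_i)+q^{-(\al_i,\nu')}\phi(e_i\,\cdot)\big).
\]
By \eqref{eq_move} the left side is $c_iK_+^\xi\diamond\adf_iZ$.
\end{proof}

Identify $V\otimes{}^\omega V$ with $O_\la$ by sending $y\otimes y'$ to the functional $z\mapsto\{y,zy'\}$. Proposition~\ref{prop_comm} then says that $\Psi$ intertwines $\ade_i$ and $\adf_i$ with
\begin{equation}\label{eq_tensor}
e_i\otimes1+k_i^{-1}\otimes e_i\qquad\text{and}\qquad f_i\otimes k_i+1\otimes f_i .
\end{equation}
This is the tensor product action for the coproduct obtained from $\Delta$ by inverting the $k_i$.

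\begin{cor}\label{cor_J}
The map $\Psi$ restricts to an isomorphism $O_\la\to\J_\la$.
\end{cor}

\begin{proof}
The vector $v_-\otimes v_-$ is a lowest weight vector tensored with a highest weight vector, so it generates $V\otimes{}^\omega V$. The corresponding functional has type $(w_0\la,w_0\la)$. Only the term with $\mu=w_0\la$ and $b=b'=1$ survives in its image, which is therefore $g(w_0\la)K_+^{-w_0\la}K_-^{w_0\la}$.
\end{proof}

\subsection{Proof of parts a) and b)}\label{subsec_proof}

Put $h(\nu)=(-1)^{\hgt(\la-\nu)}q^{-a(\nu)-(\rho,\la-\nu)}$. Then $h(\nu+\al_i)=-q^{(\al_i,\nu+\al_i)}h(\nu)$. Define
\[
\tau=\sum_\nu h(\nu)\tr(1_\nu\cdot1_\nu\,|\,V)\in O_\la,\qquad Z=g(w_0\la)^{-1}\Psi(\tau)\in\J_\la .
\]
By \eqref{eq_gratio}, $Z$ is the right side of \eqref{eq_main}.

\medskip\noindent\emph{Centrality.}
By \eqref{eq_ePsi}, $\ade_i\Psi(\tau)$ is the image of the functional whose value on $z\in1_{\nu+\al_i}\Ud1_\nu$ is
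\[
h(\nu)\tr(f_iz\,|\,V_\nu)+q^{-(\al_i,\nu+\al_i)}h(\nu+\al_i)\tr(zf_i\,|\,V_{\nu+\al_i})=0 .
\]
Thus $Z$ has weight zero and is killed by all $\ade_i$. It lies in a finite-dimensional module, so it is killed by all $\adf_i$ as well. By \eqref{eq_ad} it is central, hence a multiple of $C_\la$.

\medskip\noindent\emph{Normalization.}
The element $\hc(\W(x,y))$ involves no $K_-$. So the only terms of \eqref{eq_main} that contribute to the coefficient of $K_+^{-\la}K_-^\la$ in $\hc(Z)$ have $\mu=\la$. This forces $\nu=\la$ and $b=b'=1$. The coefficient is $(-1)^{\hgt(\la-w_0\la)}q^{-2(\rho,\la)}$, in agreement with \eqref{eq_hc}. Hence $Z=C_\la$, which proves a).

\medskip\noindent\emph{Degrees.}
By Corollary~\ref{cor_bound}, each coefficient in \eqref{eq_main} lies in $q^{-(\rho,\delta)}\Z[q^{-1}]$. Now $\delta$ is a sum of two elements of $Q^+$, so $(\rho,\delta)>0$ unless $\mu=w_0\la$ and $\nu=\la$. For these two weights, (V1) gives exactly one $b'$ with $b'^-v_\la\neq0$ and exactly one $b$ with $b^+v_-\neq0$. They satisfy $b^+b'^-v_\la=v_\la$. With $M=M(-\la,w_0\la;b,b')$ we obtain
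\[
C_\la\in M+q^{-1}\LL,
\]
and all other standard elements in $C_\la$ are shorter than $M$.

\medskip\noindent\emph{Bar invariance.}
The element $\overline{C_\la}$ is central and lies in $\J_\la$, so it is a multiple of $C_\la$. By Proposition~\ref{prop_crit} the coefficient of $M$ in $\overline{C_\la}$ is $1$. Hence $\overline{C_\la}=C_\la$, and the same proposition gives $C_\la=G(M)\in\BB$. This proves b). \qed

\begin{rem}
For $\mathfrak{sl}_2$ and the module of dimension $m+1$, write $K_\pm=K_\pm^{\al}$. Up to a central factor $K_+^\mu K_-^\mu$, formula \eqref{eq_main} reads
\[
\sum_{i+j+k=m}(-1)^{i+j}q^{-2ij-(k+1)(i+j)}\qbin{i+k}{k}\qbin{j+k}{k}K_+^iK_-^j\,\W(\theta^k,\theta^k).
\]
For $m=1$ this is the Euler characteristic $C$ of the Casimir complex of \cite{BKL}. For $m=2$ it is $C^2-K_+K_-$.
\end{rem}

\section{The locally finite subalgebra}\label{sec_finite}

Fix a finite saturated set $\pi$ and put $O_\pi=\bigoplus_{\la\in\pi}O_\la$, so that $\J_\pi=\Psi(O_\pi)$. Let $S$ be the set of triples $s=(\la,b,b')$ with $\la\in\pi$ and $b,b'\in\B(\la)$. To $s$ we attach
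\[
z_s=b^+1_{w_0\la}\sigma(b')^-\in\Ud,\qquad M_s=M\big(-w_0\la-|b|,\;w_0\la;\;b,\sigma(b')\big).
\]
The $M_s$ are distinct. For any $\phi\in O$, the coefficient of $M_s$ in $\Psi(\phi)$ is $g(w_0\la)\phi(z_s)$. We will show that the $G(M_s)$ span $\J_\pi$.

\subsection{Two bases of $\J_\pi$}

The first basis is integral. By (V3) there is a basis $\{\phi_s\}$ of $O_\pi$ dual to $\{z_s\}$. It is an $\A$-basis of the functionals in $O_\pi$ that send ${}_\A\Ud$ into $\A$. For $s=(\la,b,b')$ put $m_s=g(w_0\la)^{-1}\Psi(\phi_s)$.

\begin{prop}\label{prop_m}
The difference $m_s-M_s$ is an $\A$-linear combination of shorter standard elements, none of which has the form $M_{s'}$ with $s'\in S$.
\end{prop}

\begin{proof}
The coefficients of $m_s$ lie in $\A$ because $\phi_s$ is integral, and the coefficient of $M_{s'}$ is $\delta_{ss'}$ by duality. It remains to compare lengths.

The weight $w_0\la'$ occurs in $V(\la'')$ only if $\la'\le\la''$. Hence the dual basis element $\phi_s$ formed for the saturated set $\{\la'':\la''\le\la\}$ also serves for $\pi$, and $\phi_s\in\bigoplus_{\la''\le\la}O_{\la''}$. It has the same type as $z_s$. So the sum defining $\Psi(\phi_s)$ only involves $\mu\ge w_0\la$, and the terms with $\mu>w_0\la$ are shorter than $M_s$.

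An element $b_1^+1_{w_0\la}\sigma(b_2)^-$ acts by zero on $V(\la'')$ for $\la''<\la$. It acts by zero on $V(\la)$ unless $b_1,b_2\in\B(\la)$, in which case it is one of the $z_{s'}$. Thus $M_s$ is the only term with $\mu=w_0\la$.
\end{proof}

The second basis is well behaved at $q=\infty$. For $s=(\la,b,b')$ put
\[
\psi_s(z)=\{y_b,zy_{b'}\},\qquad n_s=g(w_0\la)^{-1}\Psi(\psi_s)\in\J_\la .
\]
Let $\LL_\Ai$ be the $\Ai$-span of the standard elements.

\begin{prop}\label{prop_n}
We have $n_s\in M_s+q^{-1}\LL_\Ai$.
\end{prop}

\begin{proof}
By \eqref{eq_gratio} and Corollary~\ref{cor_bound}, the terms of $n_s$ with a given $\mu$ have coefficients in $q^{-(\rho,\mu-w_0\la)}\Ai$. This lies in $q^{-1}\Ai$ unless $\mu=w_0\la$. For that weight, (V2) gives $1_{w_0\la}y=\{v_-,y\}v_-$ for all $y\in V$. Hence
\[
\psi_s\big(b_1^+1_{w_0\la}\sigma(b_2)^-\big)=\{y_b,b_1^+v_-\}\,\{b_2^+v_-,y_{b'}\}=\delta_{bb_1}\delta_{b'b_2}.\qedhere
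\]
\end{proof}

\subsection{Proof of parts c) and d)}

By Proposition~\ref{prop_m}, the coordinates of an element of $\J_\pi$ in the basis $\{m_s\}$ are its coefficients at the $M_s$. By Proposition~\ref{prop_n}, the matrix expressing the $n_s$ through the $m_s$ has entries in $\Ai$ and is the identity modulo $q^{-1}\Ai$. Its inverse has the same property. Therefore $m_s\in M_s+q^{-1}\LL_\Ai$. Since the coefficients of $m_s$ also lie in $\A$,
\begin{equation}\label{eq_ms}
m_s\in M_s+q^{-1}\LL .
\end{equation}

The space $\J_\pi$ is stable under bar. By Propositions~\ref{prop_crit} and~\ref{prop_m}, $\overline{m_s}-M_s$ is an $\A$-linear combination of shorter standard elements. Reading off the coefficients at the $M_{s'}$ gives
\[
\overline{m_s}\in m_s+\sum\A\,m_{s'},
\]
where the sum is over the $s'$ with $M_{s'}$ shorter than $M_s$. Lusztig's lemma \cite[24.2.1]{Lu} now provides a bar-invariant element of $m_s+\sum q^{-1}\Z[q^{-1}]\,m_{s'}$, with the same range of summation. By \eqref{eq_ms} and Proposition~\ref{prop_crit} this element is $G(M_s)$. Hence $\{G(M_s)\}_{s\in S}$ is a basis of $\J_\pi$, which proves c).

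For d), we work over $\Q(q)$ and let $N$ be the dual of the $\Q(q)$-span of the $G(M_s)$. Let $e_i$ and $f_i$ act on $N$ by the transposes of $\adf_i$ and $\ade_i$, and give $N$ the basis dual to $\{G(M_s)\}$. We check the four conditions in the definition of a based module \cite[27.1.2]{Lu}.
\begin{enumerate}[(i)]
\item \emph{Weights.} The basis consists of weight vectors.
\item \emph{Integrality.} The $\A$-span of the $G(M_s)$ equals that of the $m_s$, which is the image under $\Psi$ of the integral functionals in $O_\pi$. By \eqref{eq_tensor}, a divided power of $\ade_i$ sends an integral functional $\phi$ to an $\A$-linear combination of functionals $\phi(f_i^{(r)}\cdot f_i^{(r')})$, and these are integral. The same holds for $\adf_i$. So the $\A$-span of the basis of $N$ is stable under ${}_\A\Ud$.
\item \emph{Bar involution.} The involution that fixes the $G(M_s)$ is the bar involution of $\Uh$. It commutes with $\ade_i$ and $\adf_i$.
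\item \emph{Basis at $\infty$.} The $G(M_s)$ and the $n_s$ span the same $\Ai$-lattice and agree modulo $q^{-1}$. So it suffices to treat the basis dual to the $n_s$, one $\la$ at a time. Up to a factor depending only on $\la$, the $n_s$ correspond to the tensors $y_b\otimes y_{b'}$ in $V\otimes{}^\omega V$. The dual basis consists of the tensors $x_b\otimes x_{b'}$. The transposes of the operators \eqref{eq_tensor} are
\[
f_i\otimes1+k_i^{-1}\otimes f_i\qquad\text{and}\qquad e_i\otimes k_i+1\otimes e_i .
\]
After the two factors are exchanged, this is the module ${}^\omega V\otimes V$ for the coproduct $\Delta$. The tensors of canonical basis vectors form a basis at $\infty$ of that module \cite[20.2]{Lu}.
\end{enumerate}
This completes the proof of Theorem~\ref{thm_main}. \qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Ba} P.~Baumann, Canonical bases and the conjugating representation of a semisimple group, \emph{Pacific J. Math.} 206 (2002).

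\bibitem{BKL} A.~Beliakova, M.~Khovanov and A.~D.~Lauda, A categorification of the Casimir of quantum sl(2), \emph{Adv. Math.} 230 (2012); arXiv:1008.0370.

\bibitem{BG} A.~Berenstein and J.~Greenstein, Double canonical bases, \emph{Adv. Math.} 316 (2017).

\bibitem{Ca} P.~Caldero, \'El\'ements ad-finis de certains groupes quantiques, \emph{C. R. Acad. Sci. Paris S\'er. I} 316 (1993).

\bibitem{DG} S.~Doty and A.~Giaquinto, Cellular bases of generalized $q$-Schur algebras, \emph{Math. Proc. Cambridge Philos. Soc.} 162 (2017).

\bibitem{Jo} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem{JL} A.~Joseph and G.~Letzter, Separation of variables for quantized enveloping algebras, \emph{Amer. J. Math.} 116 (1994).

\bibitem{Ka} M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \emph{Duke Math. J.} 63 (1991).

\bibitem{Ka2} M.~Kashiwara, Crystal bases of modified quantized enveloping algebra, \emph{Duke Math. J.} 73 (1994).

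\bibitem{KL} M.~Khovanov and A.~D.~Lauda, A categorification of quantum sl(n), \emph{Quantum Topol.} 1 (2010).

\bibitem{LP} M.~Lu and X.~Pan, Dual and double canonical bases of quantum groups, preprint.

\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{Lu2} G.~Lusztig, Quantum groups at $v=\infty$, in \emph{Functional analysis on the eve of the 21st century}, Vol.~1, Progr. Math. 131, Birkh\"auser, 1995.

\bibitem{Qin} F.~Qin, Quantum groups via cyclic quiver varieties I, \emph{Compos. Math.} 152 (2016).

\bibitem{Wa} W.~Wang, PBW bases for modified quantum groups, preprint, 2021.

\bibitem{We} B.~Webster, Canonical bases and higher representation theory, \emph{Compos. Math.} 151 (2015).

\end{thebibliography}

\end{document}
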